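\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\II}{\mathbb I}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}

\title{Reduced Donaldson--Thomas theory of $T^*\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
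We compute the reduced stable pairs theory of the holomorphic symplectic fourfold $T^*\PP^2$. In every degree and every stability chamber, the descendent invariants are given by one residue over the dual plane. As a consequence, the genus $0$ Gopakumar--Vafa conjectures of Cao, Oberdieck and Toda hold for $T^*\PP^2$ in all degrees. They also hold for every curve class contracted by a small contraction of a projective holomorphic symplectic fourfold.
\end{abstract}

\tableofcontents

\section{Introduction}

Let
$$X=T^*\PP^2$$
with its canonical symplectic form. We write $\iota:\Pi\hookrightarrow X$ for the zero section and $H$ for the hyperplane class. Every compact curve in $X$ lies in $\Pi$. By a theorem of Wierzba and Wi\'sniewski \cite{WW}, the contraction of $\Pi$ is the local model for all small contractions of symplectic fourfolds.

The ordinary curve counting invariants of a symplectic fourfold vanish, and they are replaced by reduced invariants. Cao, Oberdieck and Toda \cite{COT1,COT2} conjectured that the reduced Gromov--Witten theory is governed by integers which count one-dimensional sheaves or stable pairs. The fourfold $X$ is a basic test of this prediction in imprimitive classes. Its moduli spaces of stable sheaves have dimension $d^2+1$ in degree $d$, yet their invariants are predicted to vanish for $d\geq3$. Cao, Oberdieck and Toda checked the prediction in low degree.

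We prove it in all degrees. The proof gives a closed formula for the entire descendent theory.

\subsection{Definitions}

Let $Y$ be either $X$ or a smooth projective fourfold with a holomorphic symplectic form. Fix an ample line bundle $\LL$ on $Y$, with $\LL=\OO(1)$ when $Y=X$. Curve classes are taken modulo torsion. A nonzero compactly supported sheaf $F$ of dimension at most $1$ has slope
$$\mu(F)=\frac{\chi(F)}{c_1(\LL)\cdot[F]}\in\QQ\cup\{\infty\}.$$
Given $t\in\mathbb R$, a pair $s:\OO_Y\to F$ with $F$ one-dimensional is \emph{$Z_t$-stable} if
\begin{enumerate}
\item[(i)] $\mu(F')<t$ for every subsheaf $0\neq F'\subseteq F$, and
\item[(ii)] $\mu(F/F')>t$ for every subsheaf $F'\subsetneq F$ containing the image of $s$.
\end{enumerate}
For generic $t$, the $Z_t$-stable pairs with $[F]=\beta$ and $\chi(F)=n$ form a projective scheme $P_n^t(Y,\beta)$; see \cite{CT,COT2}. It is empty unless $t>n/(c_1(\LL)\cdot\beta)$, and we always assume this inequality. The first chamber above this bound gives Joyce--Song pairs, and $t\gg0$ gives Pandharipande--Thomas pairs.

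Let $M(Y,\beta)$ be the moduli space of stable one-dimensional sheaves with $[F]=\beta$ and $\chi(F)=1$. On either moduli space, $\FF$ denotes the universal sheaf and $\pi$ the projection along $Y$. On $M(Y,\beta)$ we normalize $\FF$ by $\det R\pi_*\FF\cong\OO$.

After a choice of orientation, these spaces carry reduced virtual classes of dimensions
$$\dim\,[P_n^t(Y,\beta)]^{\red}=n+1,\qquad \dim\,[M(Y,\beta)]^{\red}=2 .$$
We recall the construction in section~\ref{reduced}. For $\gamma\in H^*(Y,\QQ)$, the descendent insertions are
$$\tau_j(\gamma)=\pi_*\big(\ch_{j+3}(\FF)\cdot\gamma\big).$$
If $f$ is a polynomial in these insertions, we set
$$\langle f\rangle^t_{n,\beta}=\int_{[P_n^t(Y,\beta)]^{\red}}f,\qquad
\langle f\rangle^M_{\beta}=\int_{[M(Y,\beta)]^{\red}}f .$$
For $Y=X$ we replace $\beta$ by its degree $d\geq1$.

\subsection{Gopakumar--Vafa correspondence}

Following Klemm and Pandharipande \cite{KP}, the genus $0$ Gopakumar--Vafa invariants are defined in \cite{COT1} from the reduced Gromov--Witten invariants by
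$$\langle\gamma_1,\dots,\gamma_l\rangle^{\mathrm{GW}}_{0,\beta}
=\sum_{r\mid\beta}r^{\,l-3}\,n_{0,\beta/r}(\gamma_1,\dots,\gamma_l).$$

\begin{conj}[Cao--Oberdieck--Toda \cite{COT1,COT2}]
Let $\beta$ be an effective curve class and let $f=\tau_0(\gamma_1)\cdots\tau_0(\gamma_l)$. For suitable orientations and every generic $t$,
$$\langle f\rangle^M_\beta=\langle f\rangle^t_{1,\beta}=n_{0,\beta}(\gamma_1,\dots,\gamma_l),
\qquad
\langle f\rangle^t_{n,\beta}=0\quad\text{for } n\geq2 .$$
\end{conj}

There are companion conjectures in genus $1$ and $2$, which are formulated only for primitive classes. Our first two theorems concern the statement above.

\begin{theorem}\label{local theorem}
The conjecture holds for $T^*\PP^2$ in every degree.
\end{theorem}

\begin{theorem}\label{flop theorem}
Let $Y$ be a projective holomorphic symplectic fourfold, and let $Y\to\overline Y$ be a small birational contraction onto a normal projective variety. The conjecture holds for every effective class $\beta$ contracted by this map.
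\end{theorem}

We make no claim about the other curve classes of a projective fourfold.

\subsection{Descendent formula}

Let $\Pi^\vee$ be the dual plane, with hyperplane class $h$, and let $\mathcal U\subset\Pi^\vee\times\Pi$ be the universal line. For $k\in\ZZ$, consider the family of sheaves on $d$-fold lines
$$\GG=\OO_{d\,\mathcal U}\otimes\OO_\Pi(k).$$
Its members have Euler characteristic
\begin{equation}\label{n and k}
n=\frac{d(2k+3-d)}2 .
\end{equation}
Let $\GG_z$ be the twist of $\GG$ by a formal line bundle with first Chern class $z$. We write $f(\GG_z)\in H^*(\Pi^\vee,\QQ)[z]$ for the value of $f$ on the family $\iota_*\GG_z$. By Riemann--Roch, it is obtained from the substitution
\begin{equation}\label{substitution}
\sum_j\tau_j(\gamma)\ \longmapsto\ \int_\Pi\gamma\cdot e^{z+kH}\big(1-e^{-d(H+h)}\big)\,\mathrm{td}(\Omega_\Pi)^{-1},
\end{equation}
read degree by degree.

\begin{theorem}\label{descendent theorem}
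If no integer $k$ satisfies \eqref{n and k}, then $\langle f\rangle^t_{n,d}=0$ for all $f$. Otherwise, for a suitable orientation,
$$\langle f\rangle^t_{n,d}=\frac{(-1)^{d-1}}{d^2}\,[z^{-1}]\int_{\Pi^\vee}f(\GG_z)\,
\frac{(z-dh)^{(k-d+1)(k-d+2)/2}}{z^{(k+1)(k+2)/2}} .$$
\end{theorem}

Here $[z^{-1}]$ denotes the coefficient of $z^{-1}$ in the expansion at $z=\infty$. Any other orientation changes the formula by at most an overall sign. In particular, the descendent theory does not depend on the chamber.

\subsection{Overview}

We localize with respect to the torus of $\PP^2$, which preserves the symplectic form. A fixed component contributes only if its obstruction theory has few trivial weights. Fixed points were discarded on this ground by Okounkov--Pandharipande \cite{OP} and Maulik--Oblomkov \cite{MO} in the Donaldson--Thomas theory of threefolds. For $X$, the count of trivial weights is controlled by a sum of squares in the equivariant $K$-class of $F$. An elementary inequality then leaves only the classes of line bundles on multiple lines. This step makes no use of stability.

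We do not classify the surviving fixed loci. Cancellation of poles forces their virtual multiplicities to be equal, so it is enough to compute one of them. The resulting residue has the shape of the wall-crossing brackets of Gross, Joyce and Tanaka \cite{GJT}, but no wall-crossing formula is used.

\section{Reduced theory}\label{reduced}

The reduced classes of \cite{COT1,COT2} are defined by the cosection method of Kiem and Park \cite{KiP}. In this section, we show that they come from a symmetric obstruction theory, so that the usual localization formula applies.

\subsection{The local model}

Let $Y\to\overline Y$ be a small contraction as in Theorem~\ref{flop theorem}. By \cite{WW}, its exceptional locus is a disjoint union of planes, and a neighborhood of each plane is biholomorphic to a neighborhood of $\Pi$ in $X$. An example is the Hilbert square of a general $K3$ double plane, with the plane which parametrizes fibers of the double cover.

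\begin{lemma}\label{local model}
The completion of $Y$ along an exceptional plane is symplectically isomorphic to the completion $\widehat X$ of $X$ along $\Pi$. The restriction of $\LL$ is isomorphic to $\OO(a)$ for some $a>0$.
\end{lemma}

\begin{proof}
Transport the symplectic form of $Y$ to $\widehat X$ and decompose it as $\sum_{j\geq0}\sigma_j$ by weight under the scaling of the fibers. Let $E$ be the Euler vector field. We have $\sigma_0=0$, since $\Pi$ has no holomorphic $2$-forms, and $\sigma_j=\frac1j\,d(i_E\sigma_j)$ for $j\geq1$.

The form $i_E\sigma_1$ is an element of $H^0(T_\Pi\otimes\Omega_\Pi)=\CC$. Thus $\sigma_1$ is a multiple of the canonical form. The multiple is nonzero by nondegeneracy along $\Pi$, and we rescale it to $1$. For $j\geq2$, the exact form $\sigma_j$ is the Lie derivative of $\sigma_1$ along a vector field of weight $j-1$. We remove these terms one at a time by exponentiating such fields, and the process converges formally.

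The last claim follows from $H^1(\Pi,\mathrm{Sym}^jT_\Pi)=0$ for $j\geq1$.
\end{proof}

Thus each moduli space for $X$ is an open and closed subscheme of a moduli space for a projective $Y$, after rescaling $t$ by $a$. Taking $Y$ to be the Hilbert square above, for which $H^3(Y,\ZZ)=0$, we see from \cite{CGJ,JU} that orientations exist.

\subsection{Obstruction theory}

Suppose $Y$ is projective. Let $P=P^t_n(Y,\beta)$, and let $\II=[\OO\to\FF]$ be the universal complex. By \cite{CT,COT2,OT}, the Atiyah class defines an obstruction theory
$$\phi:\EE=R\pi_*R\mathcal Hom(\II,\II)_0[3]\longrightarrow\tau_{\geq-1}\mathbb L_P .$$
It is symmetric for the Serre pairing $q$, and the intrinsic normal cone is isotropic. For $M(Y,\beta)$ we use $(\tau^{[1,3]}R\pi_*R\mathcal Hom(\FF,\FF))[3]$ instead. The discussion below applies to it without change.

Let $\varpi$ be the Poisson bivector of $Y$, and let $\xi\in H^1(T_Y)$ be the contraction of $\varpi$ with $c_1(\LL)$. Write $\At$ for the Atiyah class of $\II$ along $Y$. We obtain two morphisms
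$$\kappa,\rho:\OO_P[1]\to\EE,$$
by contracting $\At$ with $\xi$ and $\At\circ\At$ with $\varpi$, and projecting to $\EE$.

\begin{lemma}\label{splitting}
The morphisms $\kappa,\rho$ give an orthogonal decomposition
$$\EE=\EE^{\red}\oplus\OO_P^{\oplus2}[1],$$
and $\phi$ vanishes on the second summand.
\end{lemma}

\begin{proof}
For the first claim, we check that the Gram matrix of $\kappa,\rho$ is invertible at each closed point $I$. Since $\ch_1(I)=\ch_2(I)=0$, both classes are traceless there and $q(\kappa,\kappa)=0$.

The tensor $\tr(\At\circ\At\circ\At)\in H^3(\Omega_Y^{\otimes3})$ is cyclically invariant, so it is the sum of a symmetric and an alternating tensor. The symmetric part is killed by $\varpi$, and the alternating part is a nonzero multiple of $\ch_3(I)$. Moreover, $2\,\xi\wedge\varpi$ is the contraction of $c_1(\LL)$ with the nowhere vanishing section $\varpi\wedge\varpi$. Hence $q(\kappa,\rho)$ is a nonzero multiple of $c_1(\LL)\cdot\beta$.

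For the second claim we use the theorem of Pridham \cite{Pr}. On a fixed smooth projective variety, the semiregularity map
$$o\mapsto\tr\big(o\circ\exp(\At)\big)$$
of \cite{BF} annihilates the obstruction to lifting a perfect complex across any square-zero extension of Artin local $\CC$-algebras. The functionals $q(\kappa,\cdot)$ and $q(\rho,\cdot)$ factor through this map.

Write a completed local ring of $P$ as $R/J$, with $(R,\mathfrak m)$ regular. Then $\phi\circ\kappa$ gives an element of $h^{-1}(\mathbb L_P)\subset J/J^2$. By \cite{HT}, its image in $(J+\mathfrak m^r)/(J^2+\mathfrak m^r)$ is the pairing of $\kappa$ with the obstruction for the extension
$$R/(J^2+\mathfrak m^r)\to R/(J+\mathfrak m^r).$$
This vanishes for every $r$, so $\phi\circ\kappa=0$. The same argument applies to $\rho$.
\end{proof}

It follows that $\EE^{\red}$ is again a symmetric obstruction theory with isotropic cone. Its Oh--Thomas class is the reduced class of \cite{KiP,COT1,COT2}, since both are obtained from the same cone after removing the trivial hyperbolic plane.

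On a component supported along an exceptional plane, all these data depend only on the formal neighborhood of the plane. By Lemma~\ref{local model}, they can be computed on $X$, using $\OO(1)$ and the canonical symplectic form. They are therefore equivariant for the diagonal torus $T\subset GL_3$.

\subsection{Localization}

We use the localization theorem of \cite{OT}, in the form proved in \cite{Pa} for any equivariant, oriented, symmetric obstruction theory with isotropic cone. For an equivariant class $f$, it gives
\begin{equation}\label{localization}
\int_{[P]^{\red}}f=\sum_{Z}\int_{[Z]^{\vir}}\frac{f}{\sqrt e\,(N_Z^{\vir})},
\end{equation}
where $Z$ runs over the connected components of $P^T$. The dimension $v(Z)$ of $[Z]^{\vir}$ is half the rank of the fixed part of $\EE^{\red}|_Z$.

If $v(Z)<0$, the component does not contribute. If $v(Z)=0$, the integrand may be evaluated at any point of $Z$. When the character of $N_Z^{\vir}$ at that point is $W+\overline W$, the denominator is $\pm e(W)$. Finally, since $P$ is projective, the left side of \eqref{localization} is a polynomial in the equivariant parameters.

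\section{Trivial weights}\label{trivial weights}

In this section, we determine the equivariant $K$-classes for which $v(Z)\geq0$.

\subsection{Notation}

Let $x_0,x_1,x_2$ denote both the coordinates on $\Pi$ and their $T$-characters. For a Laurent monomial $m$, let $w(m)\in H^2_T(\mathrm{pt})$ be its first Chern class. The fixed points are $p_0,p_1,p_2$, where $x_i(p_i)\neq0$, and the invariant lines are $L_i=\{x_i=0\}$.

Given a virtual character $K=\sum c_m m$, we write $\overline K$ for its dual and $K^T$ for its constant term. We set
$$\|K\|_1=\sum|c_m|,\qquad \|K\|^2=\sum c_m^2=(K\overline K)^T .$$
Since the coefficients are integers, $\|K\|_1\leq\|K\|^2$.

Let $F$ be a $T$-equivariant, compactly supported, pure one-dimensional sheaf of degree $d$ on $X$. Filtering by powers of the ideal of $\Pi$ gives
$$[F]=\iota_*G,\qquad G\in K_T(\Pi),$$
where $G$ is the class of the pushforward of $F$ to $\Pi$. Let $K_i$ be the restriction of $G$ to $p_i$. Since $G$ has rank $0$, the coefficients of each $K_i$ sum to zero. We define
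$$N(F)=\|K_0\|^2+\|K_1\|^2+\|K_2\|^2 .$$

\subsection{Virtual tangent space}

Let $a_i,b_i$ be the cotangent characters $x_j/x_i$, $j\neq i$, at $p_i$. Localization on $\Pi$ gives
\begin{equation}\label{chi}
\chi(F)=\sum_i\frac{K_i}{(1-a_i)(1-b_i)} .
\end{equation}
The normal bundle of $\Pi$ is $\Omega_\Pi$, so the denominators cancel in the Euler pairing:
\begin{equation}\label{squares}
\chi_X(F,F)=\chi\big(\Pi,\,G^\vee\otimes G\otimes\Lambda_{-1}\Omega_\Pi\big)=\sum_iK_i\overline{K_i}.
\end{equation}
At a fixed stable pair, $F$ is linearized so that $s$ is invariant. The dual of $\EE^{\red}$ then has character
\begin{equation}\label{tangent}
\chi(F)+\overline{\chi(F)}-\sum_iK_i\overline{K_i}+2 .
\end{equation}
Taking the constant term, we find
\begin{equation}\label{fixed dimension}
v(Z)=1+\chi(F)^T-\tfrac12N(F).
\end{equation}

\begin{lemma}\label{inequality}
We have $\chi(F)^T\leq\frac14N(F)$.
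\end{lemma}

\begin{proof}
Choose a generic cocharacter $\eta$, and expand each term of \eqref{chi} as a series in the direction in which $\eta$ is positive. Since $\chi(F)$ is a Laurent polynomial, the expansions sum to $\chi(F)$. The same holds for $-\eta$, and hence for the average of the two expansions.

The two expansions of $1/(1-a)$ are $\sum_{r\geq0}a^r$ and $-\sum_{r<0}a^r$. The characters $a_i$ and $b_i$ are independent, so the two expansions of $1/((1-a_i)(1-b_i))$ are supported on opposite, disjoint quadrants. All their nonzero coefficients equal the same sign $\epsilon_i$. Every coefficient of the average is therefore $0$ or $\epsilon_i/2$.

It follows that $p_i$ contributes to $\chi(F)^T$ at most half the sum of the positive coefficients of $\epsilon_iK_i$. The coefficients of $K_i$ sum to zero, so this bound is
$$\tfrac14\|K_i\|_1\leq\tfrac14\|K_i\|^2.\qedhere$$
\end{proof}

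\subsection{Minimal classes}

\begin{lemma}\label{minimal}
We have $N(F)\geq4$. If equality holds, then
$$G=m^{-1}\,[\OO_{dL}(k)]$$
for an invariant line $L$, an integer $k$, and a Laurent monomial $m$.
\end{lemma}

\begin{proof}
The cycle of $F$ is $\sum d_jL_j$ with $d_j\geq0$, and it represents the equivariant class $c_1(G)$. Writing $K_i=\sum c_mm$ and restricting $c_1(G)$ to $p_i$, we obtain
\begin{equation}\label{moment}
\sum_mc_m\,w(m)=\sum_{j\neq i}d_j\,w(x_i/x_j).
\end{equation}
The two weights on the right are independent. If $p_i$ lies on the support of $F$, it follows that $K_i\neq0$, and so $\|K_i\|^2\geq2$. The support contains at least two fixed points, which proves the inequality.

Suppose $N(F)=4$. Then the support is a single line, say $L_0$. Thus $K_0=0$, and each of $K_1,K_2$ is a difference of two monomials. By \eqref{moment},
$$K_i=m_i\big(1-(x_0/x_i)^d\big),\qquad i=1,2,$$
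for some monomials $m_i$. The subtorus $x_1=x_2$ fixes $L_0$ pointwise, so $K_1$ and $K_2$ agree on it. Hence $m_1/m_2=(x_1/x_2)^k$ for some $k$, and we can write $m_i=x_i^k/m$. The classes $G$ and $m^{-1}[\OO_{dL_0}(k)]$ now agree at all fixed points, so they are equal.
\end{proof}

For these classes we need the character $V_L=\chi(\OO_{dL}(k))$. Take $L=L_0$ and filter by powers of $x_0$. We find
$$V_L=\sum_{m\in\mathsf B_L^+}m-\sum_{m\in\mathsf B_L^-}m .$$
Here $\mathsf B_L^\pm$ consist of monomials $x_0^jx_1^{e_1}x_2^{e_2}$ of degree $k$ with $0\leq j<d$, subject to
\begin{equation}\label{bases}
e_1,e_2\geq0\ \text{ for }\mathsf B_L^+,\qquad e_1,e_2<0\ \text{ for }\mathsf B_L^- .
\end{equation}
The sets for the other two lines are obtained by permuting the coordinates.

\begin{prop}\label{surviving}
Every component $Z$ of $P_n^t(X,d)^T$ has $v(Z)\leq0$. If $v(Z)=0$, then $n$ has the form \eqref{n and k}, and
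$$G=m^{-1}[\OO_{dL}(k)]\quad\text{with } m\in\mathsf B_L^+ .$$
In this case, at each point of $Z$,
$$\sqrt e\,(N_Z^{\vir})=\pm\, d^2\,e(T_L\Pi^\vee)\,e(m^{-1}V_L-1).$$
\end{prop}

\begin{proof}
By \eqref{fixed dimension} and Lemma~\ref{inequality}, we have $v(Z)\leq1-N(F)/4$. Lemma~\ref{minimal} shows that $v(Z)\leq0$, and that equality forces $N(F)=4$ and $\chi(F)^T=1$. Since $\chi(F)=m^{-1}V_L$, the last condition says that $m\in\mathsf B_L^+$.

For $L=L_0$, the character \eqref{tangent} is then $W+\overline W$, with
$$W=(m^{-1}V_L-1)+(x_1/x_0)^d+(x_2/x_0)^d .$$
The tangent space $T_L\Pi^\vee$ has character $x_1/x_0+x_2/x_0$, which gives the formula.
\end{proof}

\section{Proof of Theorem \ref{descendent theorem}}

Every insertion has an equivariant lift, so Proposition~\ref{surviving} already proves the vanishing statement of the theorem. From now on, we fix $k$ satisfying \eqref{n and k}.

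\subsection{Virtual multiplicities}

The value of an insertion at a fixed point depends only on $G$. We collect the terms of \eqref{localization} with the same class $G$ and obtain
\begin{equation}\label{sum}
\langle f\rangle^t_{n,d}=\frac1{d^2}\sum_L\frac1{e(T_L\Pi^\vee)}
\sum_{m\in\mathsf B_L^+}\nu(L,m)\,\frac{f(\GG_z)\big|_{L,\ z=-w(m)}}{e(m^{-1}V_L-1)} .
\end{equation}
The numbers $\nu(L,m)\in\QQ$ do not depend on $f$. Each is a signed sum of degrees of the classes $[Z]^{\vir}$, and it is zero if there is no such component.

The sets $\mathsf B_L^+$ are empty when $k<0$. For $k\geq0$, the multiplicities are determined by two statements.

\begin{prop}\label{constancy}
The number $\nu(L,m)$ is independent of $L$ and $m$.
\end{prop}

\begin{prop}\label{evaluation}
We have $\nu(L_0,x_1^k)=\pm1$.
\end{prop}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{descendent theorem}]
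The restriction of $1/e(R\pi_*\GG_z)$ to the fixed point $L\in\Pi^\vee$ is the rational function
\begin{equation}\label{Phi}
\Phi_L(z)=\frac{Q_L(z)}{\prod_{m\in\mathsf B_L^+}(z+w(m))},\qquad
Q_L(z)=\prod_{m\in\mathsf B_L^-}(z+w(m)).
\end{equation}
Its poles are simple, and its residue at $z=-w(m)$ is $1/e(m^{-1}V_L-1)$. By the two propositions, the inner sum in \eqref{sum} is
$$\pm\,[z^{-1}]\ f(\GG_z)|_L\,\Phi_L(z),$$
with a sign independent of $L$ and $f$. This also holds for $k<0$, when $\Phi_L$ is a polynomial. Localization on $\Pi^\vee$ now gives
$$\langle f\rangle^t_{n,d}=\pm\frac1{d^2}\,[z^{-1}]\int_{\Pi^\vee}\frac{f(\GG_z)}{e(R\pi_*\GG_z)} .$$
We pass to the nonequivariant limit, where
$$R\pi_*\GG=\chi(\OO_\Pi(k))\cdot\OO_{\Pi^\vee}-\chi(\OO_\Pi(k-d))\cdot\OO_{\Pi^\vee}(-d).$$
This gives the stated formula up to sign. Reversing the orientation if necessary makes the sign $(-1)^{d-1}$.
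\end{proof}

\subsection{Proof of Proposition \ref{constancy}}

Under the equivariant version of \eqref{substitution}, the insertion $\tau_0(H^2)$ becomes $dh$ plus a linear form in the equivariant parameters. The insertion $\tau_1(H)$ becomes $dz$ plus a linear form in $h$ and the equivariant parameters. Hence every polynomial in $z$ and $h$ over $H^*_T(\mathrm{pt},\QQ)$ has the form $f(\GG_z)$. For each such polynomial, the right side of \eqref{sum} has no poles.

We also need one property of the sets \eqref{bases}. Call the characters $x_i/x_j$, $i\neq j$, the roots. Multiplication by a root preserves one of the integers $e_1$, $e_2$, $e_1+e_2$. All three are nonnegative on $\mathsf B_L^+$ and negative on $\mathsf B_L^-$. Therefore, for every root $\alpha$ and every $m\in\mathsf B_L^+$,
\begin{equation}\label{no cancellation}
Q_L(-w(m))\not\equiv0\mod w(\alpha).
\end{equation}

We first fix $L$ and vary $m$. Let $h_L$ be the restriction of $h$ to $L$, so that
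$$e(T_L\Pi^\vee)=\prod_{L'\neq L}(h_L-h_{L'}).$$
Suppose $m,m'\in\mathsf B_L^+$ and $\alpha=m'/m$ is a root. We insert
$$\prod_{L'\neq L}(h-h_{L'})\prod_{m''\in\mathsf B_L^+\setminus\{m,m'\}}(z+w(m''))$$
into \eqref{sum}. Only two terms remain, and we conclude that
$$\frac{\nu(L,m)\,Q_L(-w(m))-\nu(L,m')\,Q_L(-w(m'))}{w(\alpha)}$$
is a polynomial. Reducing the numerator modulo $w(\alpha)$ and using \eqref{no cancellation}, we get $\nu(L,m)=\nu(L,m')$.

Every element of $\mathsf B_{L_0}^+$ can be joined to $x_1^k$ inside this set by replacing factors $x_0$ or $x_2$ with $x_1$, one at a time. The other lines are symmetric. Thus $\nu(L,m)=\nu_L$ depends only on $L$.

We now compare $L_0$ and $L_1$. Let $\alpha=x_0/x_1$, so that $h_{L_0}-h_{L_1}=\pm w(\alpha)$. For $r\geq0$, set
$$R_L=[z^{-1}]\,z^r\Phi_L(z).$$
These polynomials are the restrictions of a single equivariant class on $\Pi^\vee$, so $R_{L_0}\equiv R_{L_1}$ modulo $w(\alpha)$. Inserting $z^r(h-h_{L_2})$ into \eqref{sum} shows that
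$$\frac{\nu_{L_0}R_{L_0}-\nu_{L_1}R_{L_1}}{w(\alpha)}$$
is a polynomial. By \eqref{no cancellation}, the function $\Phi_{L_0}$ still has a pole after reduction modulo $w(\alpha)$. We can therefore choose $r$ with $R_{L_0}\not\equiv0$, and then $\nu_{L_0}=\nu_{L_1}$. The same argument gives $\nu_{L_0}=\nu_{L_2}$. \qed

\subsection{Proof of Proposition \ref{evaluation}}

Let $L=L_0$, and let $C=dL\subset\Pi$.

\begin{lemma}\label{unique pair}
For every $t>n/d$, the pair $(\OO_C(k),x_1^k)$ is the unique $T$-fixed $Z_t$-stable pair with $G=x_1^{-k}[\OO_C(k)]$.
\end{lemma}

\begin{proof}
Let $(F,s)$ be such a pair. The sheaf $F$ is pure by condition (i), and it is supported on $L$. We push it forward to $L$, first along the cotangent fibers and then by projection from $p_0$. The result is a vector bundle, graded by the subtorus $x_1=x_2=1$. The class $G$ determines the rank and degree of each graded piece, so this bundle is
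$$\bigoplus_{j=0}^{d-1}F_j,\qquad F_j\cong\OO_L(k-j),$$
with $F_j$ of weight $j$. The section $s$ lies in $F_0$. It is nonzero, since otherwise conditions (i) and (ii) would contradict each other.

Over the chart $x_1\neq0$, take coordinates $x_2/x_1$ and $u=x_0/x_1$ on $\Pi$, and the dual fiber coordinates $y$ and $v$. The functions $u,y,v$ have weights $1,0,-1$. We have $vs=0$, since there is no piece of weight $-1$. We also have $ys=0$, since $y$ acts nilpotently on the line bundle $F_0$. The saturation of the image of $s$ is therefore
$$F'=F_0\oplus\dots\oplus F_a,$$
where $a$ is the largest integer with $u^as\neq0$.

The slopes of the $F_j$ decrease with $j$. If $a<d-1$, then $\mu(F/F')<\mu(F)<t$, which violates (ii). So $s$ generates $F$ generically, and by purity $F$ is a sheaf on $\Pi$. Each map $x_0:F_j(-1)\to F_{j+1}$, for $j<d-1$, is a nonzero map between line bundles of equal degree, and hence an isomorphism. Thus $F\cong\OO_C(k)$, and the invariant section is a multiple of $x_1^k$.

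Conversely, this pair has zero-dimensional cokernel, so it satisfies (ii). The maximal destabilizing subsheaf of $\OO_C(k)$ is invariant and saturated, so it has the form $\bigoplus_{j\geq a}F_j$. Its slope is at most $n/d$, and (i) follows.
\end{proof}

\begin{lemma}\label{rigid}
For $F=\iota_*\OO_C(k)$, we have $\Ext^1_X(F,F)^T=0$.
\end{lemma}

\begin{proof}
The Koszul resolution of the zero section gives
$$\Ext_X^1(F,F)=\Ext^1_\Pi(\OO_C,\OO_C)\oplus H^0(\Omega_\Pi|_C).$$
The second summand vanishes, because $H^0(\Omega_\Pi)=H^1(\Omega_\Pi(-d))=0$. The first is an extension of $H^0(\OO_C(C))$ by $H^1(\OO_C)$. The characters of $H^0(\OO_C(C))$ are $m/x_0^d$, where $m\neq x_0^d$ is a monomial of degree $d$. By \eqref{bases}, the characters of $H^1(\OO_C)$ have negative exponents in $x_1$ and $x_2$. None of these is trivial.
\end{proof}

The tangent space to the moduli space at $I=[\OO_X\to F]$ is $\Hom(I,F)$. It lies in an exact sequence
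$$H^0(F)/\CC s\longrightarrow\Hom(I,F)\longrightarrow\Ext^1_X(F,F).$$
For the pair of Lemma~\ref{unique pair}, we have $H^0(F)^T=\CC s$. By Lemma~\ref{rigid}, the tangent space has no invariants. The fixed locus in this class is therefore one reduced point. The fixed part of $\EE^{\red}$ is self-dual, has rank zero and has $h^0=0$, so it is acyclic. The virtual class of the point is $\pm1$, which proves Proposition~\ref{evaluation}. \qed

\section{Proofs of Main Theorems}

\subsection{One-dimensional sheaves}

For $n=1$, equation \eqref{n and k} reads $d(2k+3-d)=2$. Its only solutions are $k=0$ and $d\in\{1,2\}$. In both cases $V_L=1$.

\begin{prop}\label{sheaves}
For $d\geq3$, we have $\langle f\rangle^M_d=\langle f\rangle^t_{1,d}=0$ for all descendent insertions $f$. For $d\leq2$ and suitable orientations,
$$\langle f\rangle^M_d=\langle f\rangle^t_{1,d}=\frac{(-1)^{d-1}}{d^2}\int_{\Pi^\vee}f(\OO_{d\,\mathcal U}).$$
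\end{prop}

\begin{proof}
The statement for pairs is a case of Theorem~\ref{descendent theorem}. At a fixed stable sheaf, \eqref{squares} shows that the dual of $\EE^{\red}$ has character $4-\sum K_i\overline{K_i}$. Hence
$$v(Z)=2-\tfrac12N(F).$$
By Lemma~\ref{minimal}, only the classes $m^{-1}[\OO_{dL}(k)]$ contribute. Since $\chi(F)=1$, there are none for $d\geq3$.

For $d\leq2$, we have $k=0$, and the normalization of $\FF$ forces $m=1$. A fixed stable sheaf in this class has a nonzero invariant section. The resulting pair is $Z_t$-stable for $t$ slightly larger than $1/d$. By Lemma~\ref{unique pair}, the sheaf is $\OO_{dL}$, which is indeed stable. By Lemma~\ref{rigid}, it is a reduced isolated fixed point. Thus
$$\langle f\rangle^M_d=\frac1{d^2}\sum_L\nu_L\,\frac{f(\OO_{d\,\mathcal U})|_L}{e(T_L\Pi^\vee)},\qquad\nu_L=\pm1 .$$
Inserting $h-h_{L_2}$ shows that $(\nu_{L_0}-\nu_{L_1})/(h_{L_0}-h_{L_1})$ is a polynomial. So $\nu_{L_0}=\nu_{L_1}$, and likewise $\nu_{L_0}=\nu_{L_2}$.
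\end{proof}

\subsection{Proof of Theorem \ref{local theorem}}

We have $\tau_0(1)=0$ and $\tau_0(H)=d$. The Gopakumar--Vafa invariants obey the same rules, by the fundamental class and divisor equations. It is therefore enough to consider powers of $\tau_0(H^2)$, and the exponent is fixed by the dimension.

The reduced Gromov--Witten invariants of $X$ are computed in \cite{COT1}:
$$\langle H^2,H^2\rangle^{\mathrm{GW}}_{0,d}=\frac{(-1)^{d-1}}d .$$
Equivalently, $n_{0,d}(H^2,H^2)$ is $1$ for $d=1$, is $-1$ for $d=2$, and vanishes for $d\geq3$.

The nonequivariant substitution \eqref{substitution} sends $\tau_0(H^2)$ to $dh$. Proposition~\ref{sheaves} then gives the same values for $\langle\tau_0(H^2)^2\rangle^M_d$ and $\langle\tau_0(H^2)^2\rangle^t_{1,d}$. For $n\geq2$, Theorem~\ref{descendent theorem} gives
$$\langle\tau_0(H^2)^{n+1}\rangle^t_{n,d}=0,$$
since $h^3=0$. \qed

\medskip
The two remaining primary invariants can be read off in the same way. In every degree,
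$$\langle1\rangle^t_{-1,d}=0,\qquad
\langle\tau_0(H^2)\rangle^t_{0,d}=
\begin{cases}\pm\,(d^2-1)/8,& d\text{ odd},\\ 0,& d\text{ even},\end{cases}$$
where the sign is the choice of orientation.

\subsection{Proof of Theorem \ref{flop theorem}}

Let $\Pi_1,\dots,\Pi_r$ be the exceptional planes, with line classes $\ell_1,\dots,\ell_r$. Every curve of class $\beta$ lies in their union.

Stable maps and stable sheaves have connected support. By Lemma~\ref{local model}, their reduced invariants are sums, over the solutions of $d\,\ell_i=\beta$, of the degree $d$ invariants of $X$ with insertions $\gamma_j|_{\Pi_i}$. The defining relation for $n_{0,\beta}$ is linear, so the same holds for the Gopakumar--Vafa invariants.

A pair supported on several planes is $Z_t$-stable exactly when each of its nonzero parts is. The corresponding open and closed subscheme of $P_n^t(Y,\beta)$ is a product of at least two moduli spaces for $X$. The complex $R\mathcal Hom(\II,\II)_0$ is supported along the planes, so the obstruction theory is the orthogonal sum of those of the factors.

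By Lemma~\ref{splitting}, each factor contributes a trivial summand of rank $2$ on which $\phi$ vanishes. The reduction on $Y$ removes only a rank $2$ summand from their sum. Hence $\EE^{\red}$ still has a nonzero trivial summand on which $\phi$ vanishes. The reduced class is a multiple of the square root Euler class of this summand, and so it is zero.

Only pairs supported on one plane remain. Orientations can be chosen independently for the different planes, and the theorem follows from Theorem~\ref{local theorem}. \qed

\begin{thebibliography}{COT2}

\bibitem[BF]{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003).

\bibitem[CGJ]{CGJ} Y. Cao, J. Gross and D. Joyce, \emph{Orientability of moduli spaces of Spin(7)-instantons and coherent sheaves on Calabi--Yau 4-folds}, Adv. Math. 368 (2020).

\bibitem[COT1]{COT1} Y. Cao, G. Oberdieck and Y. Toda, \emph{Gopakumar--Vafa type invariants of holomorphic symplectic 4-folds}, Comm. Math. Phys. 405 (2024).

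\bibitem[COT2]{COT2} Y. Cao, G. Oberdieck and Y. Toda, \emph{Stable pairs and Gopakumar--Vafa type invariants on holomorphic symplectic 4-folds}, Adv. Math. 408 (2022).

\bibitem[CT]{CT} Y. Cao and Y. Toda, \emph{Curve counting via stable objects in derived categories of Calabi--Yau 4-folds}, Adv. Math. 406 (2022).

\bibitem[GJT]{GJT} J. Gross, D. Joyce and Y. Tanaka, \emph{Universal structures in $\CC$-linear enumerative invariant theories}, SIGMA 18 (2022).

\bibitem[HT]{HT} D. Huybrechts and R. P. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010).

\bibitem[JU]{JU} D. Joyce and M. Upmeier, \emph{Bordism categories and orientations of moduli spaces}, preprint, 2025.

\bibitem[KiP]{KiP} Y.-H. Kiem and H. Park, \emph{Localizing virtual cycles for Donaldson--Thomas invariants of Calabi--Yau 4-folds}, arXiv:2012.13167.

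\bibitem[KP]{KP} A. Klemm and R. Pandharipande, \emph{Enumerative geometry of Calabi--Yau 4-folds}, Comm. Math. Phys. 281 (2008).

\bibitem[MO]{MO} D. Maulik and A. Oblomkov, \emph{Donaldson--Thomas theory of $\mathcal A_n\times\PP^1$}, Compositio Math. 145 (2009).

\bibitem[OT]{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023).

\bibitem[OP]{OP} A. Okounkov and R. Pandharipande, \emph{The local Donaldson--Thomas theory of curves}, Geom. Topol. 14 (2010).

\bibitem[Pa]{Pa} H. Park, \emph{Virtual pullbacks in Donaldson--Thomas theory of Calabi--Yau 4-folds}, arXiv:2110.03631.

\bibitem[Pr]{Pr} J. P. Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math. Sigma 12 (2024).

\bibitem[WW]{WW} J. Wierzba and J. A. Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. 120 (2003).

\end{thebibliography}

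\end{document}
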